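\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\dB}{\overset{....}{B}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\newcommand{\Proof}{\noindent {\bf Proof.\ }}

\begin{document}

\title{Discrete Decreasing Minimization:\\
A Short Proof of the Structure Theorem for M-convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota (2018) showed that an element of an M-convex set is
decreasingly minimal (dec-min) exactly when no transfer of a single unit
improves it, and that the dec-min elements are the incidence vectors of the
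bases of a matroid, shifted by an integral vector. The known proofs of the
second statement begin by producing a dual object, either by a recursion or
from a duality theorem.

We give a proof that needs no dual object. When the simultaneous exchange
property is applied to two locally minimal elements, four inequalities close
into a cycle, and the exchange is forced to be a swap of two components. Each
of the two statements follows in a few lines. The canonical chain of Frank and
Murota is recovered afterwards, as the chain of level sets of the componentwise
maximum of the dec-min elements. The argument starts from the supermodular
inequality and covers unbounded M-convex sets.
\end{abstract}

\section{Introduction}

\subsection{Background}

\subsubsection{The problem}

Sort the components of each vector of a given set in decreasing order, and
compare the results lexicographically. The vectors that come first are called
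decreasingly minimal, or dec-min. Fujishige \cite{Fuj80} proved that a
base-polyhedron has just one such point. Among the integral points there may be
many. This happens already for the in-degree vectors of the orientations of a
graph, which were studied by Borradaile et al.~\cite{BIMOWZ}.

Frank and Murota \cite{FM1} settled the discrete problem for the integral
points of an arbitrary integral base-polyhedron, that is, for an M-convex set.
(The journal version is \cite{FM22}; we quote the numbering of \cite{FM1}.)
Their structure theorem has three parts.

\begin{itemize}
\item[(I)] An element is dec-min if and only if it is locally dec-min, and if
and only if it is increasingly maximal \cite[Theorem 3.3]{FM1}.
\item[(II)] The dec-min elements form a translate of the set of incidence
vectors of the bases of a matroid \cite[Theorem 5.7]{FM1}.
\item[(III)] Decreasing minimality is certified by a chain of tight sets, and
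one canonical chain serves for all dec-min elements. The face given by this
chain, intersected with a unit box, is the translated base-polyhedron of the
matroid \cite[Theorems 3.3, 5.1 and 5.7]{FM1}.
\end{itemize}

\subsubsection{Earlier proofs}

The original proof reaches (II) by constructing the canonical chain. It
introduces pre-dec-min elements, proves two min-max formulas for them, and
extracts a `peak-set'. It then shows that the problem separates along this set,
contracts the set, and continues by induction.

A shorter route was given in \cite{FM2}. There (I) is deduced from the
optimality criterion for M-convex functions, and (II) from the Fenchel-type
duality theorem of discrete convex analysis. Murota and Tamura \cite{MT} showed
more generally that the dec-min elements of an integrally convex set are cut
out by a face and a unit cube. They gave two proofs, one by Fenchel-type
duality and one by Farkas' lemma. In these approaches a dual solution is
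obtained first. The matroid then comes from the theorems that faces and
intersections with boxes preserve M-convexity.

\subsection{Main goals}

Our aim is to prove all of (I)--(III) by comparing two locally dec-min elements
directly. The decisive step is the single line \eqref{cycle}. It shows at once
that two such elements differ by at most one in each component, that either can
be moved toward the other by swapping two components, and that the basis
exchange axiom holds. This gives (I) and (II) (Theorems \ref{THlocal} and
\ref{THmatroid}) without a chain, a contraction or a min-max theorem. The only
tool is the simultaneous exchange property, whose short proof is included in
Section~\ref{SCbase}. A reader who defines M-convex sets by that property can
read Section~\ref{SCdecmin} on its own.

In Section~\ref{SCchain} the same step yields (III). We also check that our
chain, matroid and translation vector are those of \cite{FM1}, and recover the
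min-max formula for the square-sum. The algorithms and applications in
\cite{FM1} are not treated here.

The theorems are due to Frank and Murota, and the tools are familiar. The
exchange property goes back to Brualdi \cite{Bru} for matroids; for
base-polyhedra see \cite[Theorem 4.15]{Mur}. Choosing an optimum nearest to a
given point is a standard way to pass from local to global optimality (compare
\cite{Gro} and \cite[Theorem 6.26]{Mur}). Exchanging between two minimizers is
the usual way to see that the minimizers of an M-convex function form an
M-convex set \cite{Mur}. In fair division with matroid rank valuations,
two-sided exchanges are used by Suksompong and Teh \cite{ST}, and Zhu et
al.~\cite{ZJLC} show that optimal utility vectors are close in the maximum
norm. What we add is Lemma~\ref{LMswap} and the derivation of the whole
structure theorem from it.

\subsection{Notation}

The ground-set $S$ is finite and non-empty. For $x\in\RR^S$ and $X\subseteq S$
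we write $\widetilde x(X)=\sum_{s\in X}x(s)$, and $x|X$ for the restriction of
$x$ to $X$. The incidence vector of $X$ is $\chi_X$, and $\chi_s$ stands for
$\chi_{\{s\}}$. Inequalities between vectors are meant componentwise.

\section{Base-polyhedra and the exchange property}
\label{SCbase}

Let $p:2^S\to\ZZ\cup\{-\infty\}$ be {\bf supermodular}, that is,
$p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for all $X,Y\subseteq S$. Assume that
$p(\emptyset)=0$ and that $p(S)$ is finite. We work with the
{\bf base-polyhedron}
\[
 B=B'(p):=\{x\in\RR^S:\ \widetilde x(S)=p(S),\ \
 \widetilde x(X)\ge p(X)\ \mbox{ for all } X\subseteq S\}
\]
and the {\bf M-convex set} $\dB:=B\cap\ZZ^S$. This set may be infinite. It is
well known to be non-empty \cite{Fujbook}, and we take no other fact about it
from the literature. A base-polyhedron given by a submodular function $b$ is
covered by setting $p(X)=b(S)-b(S-X)$.

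For $x\in B$, a set $X$ is {\bf $x$-tight} if $\widetilde x(X)=p(X)$. Let
$x,y\in B$, let $X$ be $x$-tight, and let $Y$ be $y$-tight. Then
\begin{equation}\label{uncross}
 \widetilde x(X)+\widetilde y(Y)\ \le\ p(X\cap Y)+p(X\cup Y)
 \ \le\ \widetilde x(X\cap Y)+\widetilde y(X\cup Y).
\end{equation}
For $x=y$ the two ends are equal, so intersections and unions of $x$-tight sets
are $x$-tight. In particular, each $t\in S$ lies in a smallest $x$-tight set
$T_x(t)$.

\begin{claim}\label{CLtight}
For $x\in\dB$ and $s,t\in S$, we have $x+\chi_s-\chi_t\in\dB$ if and only if
$s\in T_x(t)$.
\end{claim}

\Proof
The sum $\widetilde x(X)$ drops only when $X$ contains $t$ and avoids $s$, and
then it drops by one. By integrality, this violates the constraint for $X$
exactly when $X$ is $x$-tight.
\finbox

\medskip
The simultaneous exchange property follows by the usual uncrossing argument.

\begin{lemma}\label{LMexchange}
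Let $x,y\in\dB$ and $x(t)>y(t)$. There is an element $s$ with $x(s)<y(s)$ such
that both $x+\chi_s-\chi_t$ and $y+\chi_t-\chi_s$ belong to $\dB$.
\end{lemma}

\Proof
Let $X:=T_x(t)$, and let $Y$ be the union of the $y$-tight sets avoiding $t$.
By \eqref{uncross}, $\widetilde x(X-Y)\le\widetilde y(X-Y)$. Since $t\in X-Y$
and $x(t)>y(t)$, some $s\in X-Y$ has $x(s)<y(s)$. Now $s\in T_x(t)$, while
$s\notin Y$ means that $t\in T_y(s)$. Apply Claim~\ref{CLtight} to $x$ and
to $y$.
\finbox

\section{Dec-min elements of an M-convex set}
\label{SCdecmin}

\subsection{Local and global minimality}

Let $x{\downarrow}$ and $x{\uparrow}$ list the components of $x$ in decreasing
and in increasing order. Vectors $x$ and $y$ are {\bf value-equivalent} if
$x{\downarrow}=y{\downarrow}$. An element $m$ of $\dB$ is {\bf dec-min} if
$m{\downarrow}$ is lexicographically smallest over $\dB$, and {\bf inc-max} if
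$m{\uparrow}$ is lexicographically largest. It is a {\bf square-sum minimizer}
if it minimizes $W(m):=\sum_{s\in S}m(s)^2$ over $\dB$.

All three kinds of optima exist. Indeed, the component sum is fixed on $\dB$,
so only finitely many elements satisfy a given upper bound on the largest
component, a given lower bound on the smallest one, or a given upper bound
on $W$.

If $m(t)\ge m(s)+2$ and $m+\chi_s-\chi_t\in\dB$, then passing from $m$ to this
vector is a {\bf 1-tightening step}. An element $m\in\dB$ admitting no such
step is {\bf locally dec-min}. In other words,
\begin{equation}\label{local}
 m+\chi_s-\chi_t\in\dB\quad\mbox{implies}\quad m(t)\le m(s)+1 .
\end{equation}
A 1-tightening step replaces two components by two values strictly between
them, with the same sum. It therefore lowers $m{\downarrow}$ and raises
$m{\uparrow}$ lexicographically, and it lowers $W(m)$. Hence optima of all
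three kinds are locally dec-min.

\subsection{Comparing two locally dec-min elements}

\begin{lemma}[Swapping lemma]\label{LMswap}
Let $x,y\in\dB$ be locally dec-min, and let $k:=x(t)>y(t)$. There is an element
$s$ with
\[
 x(t)=y(s)=k,\qquad x(s)=y(t)=k-1,
\]
such that $x':=x+\chi_s-\chi_t$ and $y':=y+\chi_t-\chi_s$ belong to $\dB$.
\end{lemma}

\Proof
Take $s$ from Lemma~\ref{LMexchange}. Then
\begin{equation}\label{cycle}
 x(t)\ \le\ x(s)+1\ \le\ y(s)\ \le\ y(t)+1\ \le\ x(t).
\end{equation}
The first and third inequalities are \eqref{local} for $x$ and for $y$. The
other two say that $x(s)<y(s)$ and $y(t)<x(t)$. So all four are equalities.
\finbox

\medskip
Thus $x'$ is $x$ with the components at $s$ and $t$ swapped. It is
value-equivalent to $x$, and it differs from $y$ in two fewer components than
$x$ does.

\begin{theorem}\label{THlocal}
The following properties of an element $m\in\dB$ are equivalent.
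\smallskip

\noindent{\rm (A)} \ $m$ is locally dec-min.

\noindent{\rm (C1)} \ $m$ is dec-min.

\noindent{\rm (C2)} \ $m$ is inc-max.

\noindent{\rm (C3)} \ $m$ is a square-sum minimizer.
\end{theorem}

\Proof
We have seen that each of (C1)--(C3) implies (A). Let $m$ satisfy (A), and
choose a dec-min element $x$ that differs from $m$ in as few components as
possible. If $x\ne m$, then $x(t)>m(t)$ for some $t$, because the component
sums agree. Lemma~\ref{LMswap} with $y=m$ then gives a dec-min element $x'$
differing from $m$ in fewer components, a contradiction. So $m=x$, which proves
(C1). Choosing $x$ among the inc-max elements, or among the square-sum
minimizers, proves (C2) and (C3) in the same way.
\finbox

\subsection{The matroid of dec-min elements}

The dec-min elements are value-equivalent, and hence finite in number. For
$s\in S$, put
\begin{equation}\label{udef}
 u(s):=\max\{m(s):\ m\mbox{ is dec-min}\},\qquad \Delta^*(s):=u(s)-1 .
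\end{equation}

\begin{theorem}\label{THmatroid}
There is a matroid $M^*$ on $S$ such that the dec-min elements of $\dB$ are
exactly the vectors $\Delta^*+\chi_L$, where $L$ is a basis of $M^*$.
\end{theorem}

\Proof
By Lemma~\ref{LMswap}, two dec-min elements differ by at most one in each
component. So each of them has the form $\Delta^*+\chi_L$ with $L\subseteq S$.
Let $x=\Delta^*+\chi_K$ and $y=\Delta^*+\chi_L$ be dec-min, and let $t\in K-L$.
The lemma gives an element $s\in L-K$ for which
$x'=\Delta^*+\chi_{K-t+s}$ is dec-min. This is the basis exchange axiom.
\finbox

\medskip
This completes the proof of (I) and (II).

\section{The canonical chain}
\label{SCchain}

\subsection{Obtaining the chain from the vector $u$}

Let $\beta_1>\dots>\beta_q$ be the distinct values of $u$. Put $C_0:=\emptyset$
and
\begin{equation}\label{chain}
 S_i:=\{s:u(s)=\beta_i\},\qquad C_i:=\{s:u(s)\ge\beta_i\}\qquad(i=1,\dots,q).
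\end{equation}

\begin{lemma}\label{LMchain}
If $m$ is dec-min, then $C_i=\bigcup\{T_m(t):m(t)\ge\beta_i\}$ for
$i=1,\dots,q$. In particular, each $C_i$ is $m$-tight.
\end{lemma}

\Proof
Let $s\in T_m(t)$ with $m(t)\ge\beta_i$. If $m(s)<m(t)$, then $m(s)=m(t)-1$ by
Claim~\ref{CLtight} and \eqref{local}, so $m+\chi_s-\chi_t$ is a dec-min
element with value $m(t)$ at $s$. Thus $u(s)\ge m(t)$ in any case, and
$s\in C_i$.

Conversely, let $s\in C_i$. It suffices to find $t$ with $m(t)=u(s)$ and
$s\in T_m(t)$. If $m(s)=u(s)$, take $t=s$. Otherwise choose a dec-min $x$ with
$x(s)=u(s)>m(s)$. Lemma~\ref{LMswap}, applied to $x$ and $m$ at the element
$s$, gives $t$ with $m(t)=u(s)$ and $m+\chi_s-\chi_t\in\dB$, that is,
$s\in T_m(t)$.
\finbox

\medskip
A set $Z$ is an {\bf $m$-top set} if $m(v)\ge m(w)$ for all $v\in Z$ and
$w\in S-Z$. We call $m$ {\bf near-uniform} on a set if its values there differ
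by at most one.

\begin{theorem}\label{THchain}
For $m\in\dB$, each of the following conditions holds if and only if $m$ is
dec-min.
\smallskip

\noindent{\rm (B)} \ There is a chain
$\emptyset=Z_0\subset Z_1\subset\dots\subset Z_\ell=S$ of $m$-tight $m$-top
sets such that $m$ is near-uniform on each $Z_j-Z_{j-1}$.
\smallskip

\noindent{\rm (D)} \ For $i=1,\dots,q$, the set $C_i$ is $m$-tight and
$\beta_i-1\le m(s)\le\beta_i$ for all $s\in S_i$.
\end{theorem}

\Proof
A dec-min element satisfies (D) by Lemma~\ref{LMchain} and
Theorem~\ref{THmatroid}.

(D)$\to$(B): Take $Z_i=C_i$. These are $m$-top sets, since $m\ge\beta_i-1$ on
$C_i$ and $m\le u\le\beta_i-1$ outside $C_i$.

(B)$\to$(A): Let $m(t)\ge m(s)+2$, and let $t\in Z_j-Z_{j-1}$. Near-uniformity
gives $s\notin Z_j-Z_{j-1}$, and $s\notin Z_{j-1}$ because $Z_{j-1}$ is an
$m$-top set. Since $T_m(t)\subseteq Z_j$, Claim~\ref{CLtight} gives
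$m+\chi_s-\chi_t\notin\dB$. So (A) holds, and $m$ is dec-min by
Theorem~\ref{THlocal}.
\finbox

\subsection{Agreement with the recursive definition}

By Lemma~\ref{LMchain}, each $p(C_i)$ is finite. For $X\subseteq S-C_{i-1}$,
put
\[
 p'_{i-1}(X):=p(X\cup C_{i-1})-p(C_{i-1}),\qquad
 h_i(X):=p'_{i-1}(X)-(\beta_i-1)|X| .
\]
Frank and Murota define the {\bf essential value-sequence}, the {\bf canonical
partition} and the {\bf canonical chain} by starting from $C_0=\emptyset$ and
applying the two rules in the next theorem repeatedly. The theorem therefore
says that these objects are our $(\beta_i)$, $(S_i)$ and $(C_i)$. It follows
that $\Delta^*$ and $M^*$ also agree with theirs.

\begin{theorem}\label{THrecursion}
For $i=1,\dots,q$, we have
\[
 \beta_i=\max\left\{\left\lceil\frac{p'_{i-1}(X)}{|X|}\right\rceil:\
 \emptyset\ne X\subseteq S-C_{i-1}\right\},
\]
and $S_i$ is the unique smallest maximizer of $h_i$.
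\end{theorem}

\Proof
Let $m=\Delta^*+\chi_L$ be dec-min. As $C_{i-1}$ and $C_i$ are $m$-tight, we
have $p'_{i-1}(X)\le\widetilde m(X)$, with equality for $X=S_i$. The number
$m(s)-(\beta_i-1)$ is $1$ on $L\cap S_i$, is $0$ on $S_i-L$, and is at most $0$
outside $C_i$. Hence, for $X\subseteq S-C_{i-1}$,
\[
 h_i(X)\ \le\ |X\cap L\cap S_i|\ \le\ |L\cap S_i|\ =\ h_i(S_i).
\]
So $S_i$ maximizes $h_i$, and every maximizer includes $L\cap S_i$ for every
basis $L$. By \eqref{udef}, each element lies in some basis. Therefore every
maximizer includes $S_i$, and $h_i(S_i)>0$. The last inequality reads
$p'_{i-1}(S_i)>(\beta_i-1)|S_i|$, while $h_i(X)\le|X|$ reads
$p'_{i-1}(X)\le\beta_i|X|$. Together they give the formula for $\beta_i$.
\finbox

\begin{remark}\rm
In \cite{FM1} the reasoning runs in the opposite direction. There the
description \eqref{chain} of $S_1$ (Proposition 4.5), the formula of
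Lemma~\ref{LMchain} (Corollary 5.4) and the swaps (the `elementary steps' in
the proof of Theorem 5.5) appear once the peak-set or the chain is available.
The estimate for $h_i$ above is the one used for $h_1$ in
\cite[Theorem 4.3]{FM1}.
\finbox
\end{remark}

\subsection{Polyhedral description}

It remains to put the results into the polyhedral form stated in \cite{FM1}.
This takes two standard arguments, which we include for completeness. Let $p_i$
be the restriction of $p'_{i-1}$ to the subsets of $S_i$, and put
\begin{gather*}
 B_i:=B'(p_i),\qquad T_i:=[\beta_i-1,\beta_i]^{S_i},\\
 B^\bullet:=\{x\in B:\ \Delta^*\le x\le u
 \mbox{ and each $C_i$ is $x$-tight}\}.
\end{gather*}
By Theorem~\ref{THchain}, the integral points of $B^\bullet$ are the dec-min
elements of $\dB$.

\begin{theorem}\label{THpoly}
A vector $x\in\RR^S$ belongs to $B^\bullet$ if and only if
$x|S_i\in B_i\cap T_i$ for each $i$. Moreover, $B^\bullet$ is the convex hull
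of the dec-min elements, that is, the base-polyhedron of $M^*$ translated
by $\Delta^*$.
\end{theorem}

\Proof
If $x\in B^\bullet$, the tightness of $C_{i-1}$ and $C_i$ gives
$x|S_i\in B_i$, and clearly $x|S_i\in T_i$. Conversely, let
$x|S_i\in B_i\cap T_i$ for each $i$. Then $\Delta^*\le x\le u$ and
$\widetilde x(C_i)=p(C_i)$. If $p(X)$ is finite, then by supermodularity so is
each $p(X\cap C_i)$, and
\[
 \widetilde x(X\cap S_i)\ \ge\ p_i(X\cap S_i)\ \ge\
 p(X\cap C_i)-p(X\cap C_{i-1}).
\]
Summing over $i$ gives $\widetilde x(X)\ge p(X)$. Hence $x\in B^\bullet$.

As $B^\bullet$ is bounded, the second statement follows if no non-integral
$x\in B^\bullet$ is a vertex. Take a minimal $x$-tight set $X$ on which $x$ is
not integral. Since $\widetilde x(X)$ is an integer, $x$ is non-integral at two
elements $s,t\in X$. No $x$-tight set $Y$ contains exactly one of them, for
otherwise $X\cap Y$ would contradict the minimality of $X$. So both vectors
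$x\pm\varepsilon(\chi_s-\chi_t)$ lie in $B^\bullet$ for small $\varepsilon>0$.
\finbox

\medskip
Applying the first statement to $x=\Delta^*+\chi_L$ shows that $M^*$ is the
direct sum of its restrictions $M_i$ to the sets $S_i$. It also shows that
$L\subseteq S_i$ is a basis of $M_i$ exactly when $|L|=h_i(S_i)$ and
$|L\cap X|\ge h_i(X)$ for all $X\subseteq S_i$. This is
\cite[Proposition 5.6]{FM1}.

\subsection{Min-max formula for the square-sum}

With Theorem~\ref{THchain} at hand, the computation of
\cite[Section 6.2]{FM1} applies. Let $\pi\in\ZZ^S$ have the distinct values
$\pi_1>\dots>\pi_r$, let $Z_j:=\{s:\pi(s)\ge\pi_j\}$, and put
$\hat p(\pi):=\pi_r\,p(S)+\sum_{j<r}(\pi_j-\pi_{j+1})\,p(Z_j)$.

\begin{corollary}
We have
\[
 \min\{W(m):m\in\dB\}=\max\left\{\hat p(\pi)-\sum_{s\in S}
 \left\lfloor\frac{\pi(s)}2\right\rfloor\left\lceil\frac{\pi(s)}2\right\rceil
 :\ \pi\in\ZZ^S\right\}.
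\]
\end{corollary}

\Proof
Let $m\in\dB$. Replacing $p$ by $\widetilde m$ in $\hat p(\pi)$ gives
$\sum_s\pi(s)m(s)$, so this sum is at least $\hat p(\pi)$. By integrality,
$(m(s)-\lfloor\pi(s)/2\rfloor)(m(s)-\lceil\pi(s)/2\rceil)\ge0$ for each $s$.
Adding all these inequalities gives $\min\ge\max$. If $m$ is dec-min and
$\pi(s)=2u(s)-1$ for all $s$, then $Z_j=C_j$, and (D) makes each of them an
equality.
\finbox

\end{document}
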